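\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Theta Networks on Collapsed Two--Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Riemannian two--sphere contains an embedded stationary theta network if its curvature is nonnegative and its area is small compared with the square of its diameter. The same holds, with no assumption on the sign of the curvature, if the sphere has a simple closed geodesic with a long and nearly flat collar. This answers a question of Hass and Morgan for all the metrics which are sufficiently collapsed, with nonnegative or with bounded curvature. For arbitrary metrics the question remains open.
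\end{abstract}

\section{Introduction}

The subject of this paper is the existence, on a Riemannian two--sphere, of a \emph{stationary theta network}: three simple geodesic arcs which join the same two points, have no other intersections and form angles of $120$ degrees at both ends.

After simple closed geodesics, these are the most elementary embedded critical points of length. Three equally spaced meridians give an example on every sphere of revolution. Such networks also appear as an obstacle in estimates for the length of the shortest closed geodesic (see~\cite{AV}).

The problem of finding one on a sphere without symmetries was raised by J.~Hass and F.~Morgan in~\cite{HM}. They adapted Poincar\'e's approach to closed geodesics, carried out by C.~Croke in~\cite{Cr}, and proved that every positively curved sphere is divided into three regions by a stationary network, which is a theta, a figure eight or a pair of ``eyeglasses''. They could guarantee a theta for metrics close to the round one. In their survey~\cite{NP}, A.~Nabutovsky and F.~Parsch single this out as the only result then known giving, for an open set of metrics, closed geodesic nets which are not made of closed geodesics. More recently, L.~Sciaraffia~\cite{Sc} found theta networks on almost round spheres of every dimension. For singular metrics existence can fail: among doubled triangles, only the equilateral one carries a theta network avoiding the cone points~\cite{AFNRW}.

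Here we treat metrics which are far from the round one, under scale invariant assumptions. All metrics are smooth and $K$ denotes the Gaussian curvature.

\begin{theorem}\label{convex}
Every Riemannian two--sphere $M$ with $K\geq0$ and
$$
\diam(M)^2\geq 10^8\Area(M)
$$
contains a stationary theta network.
\end{theorem}

The network has its junctions near the two ends of $M$ and its length is about three times the diameter (see Theorem~\ref{extrinsic}). In our second result the hypothesis concerns only an annulus, and the metric on the two remaining discs is arbitrary.

\begin{theorem}\label{neck}
There is an absolute constant $\kappa>0$ with the following property. Let $c$ be a simple closed geodesic of length $\lambda$ on a Riemannian two--sphere $M$. If the normal exponential map embeds $c\times[-10\lambda,10\lambda]$ and $|K|\leq\kappa/\lambda^2$ on its image, then $M$ contains a stationary theta network.
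\end{theorem}

\begin{cor}\label{corinj}
There is an absolute constant $\delta>0$ such that every Riemannian two--sphere with $|K|\leq1$ and injectivity radius at most $\delta$ contains a stationary theta network.
\end{cor}

We do not solve the problem for every metric. Our results say that a counterexample, if there is one, cannot be collapsed in either of these senses.

The proofs deform a four--parameter family of theta networks, parametrized by the positions of the junctions. In order to keep the networks embedded, we drill a small hole at each junction and double the resulting annulus. The three edges become disjoint simple closed curves on a torus, to which M.~Grayson's theorem~\cite{Gr} on the curve shortening flow applies. We alternate this flow with small displacements of the holes. The use of the flow in min--max arguments goes back to~\cite{Gr}, and the use of closed geodesics as barriers, together with intersection numbers, is borrowed from S.~Angenent~\cite{An2}.

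The main difficulty is that the two junctions may collide, leaving a figure eight. In the convex case we show by the Gauss--Bonnet formula that the junctions cannot leave the ends of the surface without a large loss of length. In Theorem~\ref{neck} there is no useful control on the length, and we exploit instead the fact that two edges leaving a junction at a wide angle inside a thin collar wind around it and meet.

\section{Definitions and Preliminary Results}

Throughout, $(M,g)$ is a Riemannian two--sphere and $|\cdot|$ also denotes the length of a curve or of a network.

\begin{definition}
A \emph{theta network} is the union of three smooth embedded arcs, the \emph{edges}, which join two distinct points $p,q$, the \emph{junctions}, are otherwise disjoint and leave each junction in three distinct directions. At a junction $x$ we denote by $F_x$ the sum of the three unit tangent vectors pointing into the edges. The network is \emph{geodesic} if its edges are geodesics, and \emph{stationary} if moreover $F_p=0$ and $F_q=0$.
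\end{definition}

\begin{lemma}\label{closed}
Let $g_n\to g$ in $C^1$ and let $\Theta_n$ be stationary theta networks for $g_n$, with bounded lengths, whose junctions converge to two distinct points. Then a subsequence converges to a stationary theta network for $g$.
\end{lemma}

\begin{proof}
Along a subsequence, the edges converge in $C^1$ to geodesics meeting at $120$ degrees. None of these has a junction as an interior point. Otherwise, in a small disc around that junction, arcs confined to a sector of angle about $120$ degrees would converge to a diameter.

There are no transversal crossings in the limit, since they would be present for large $n$. By uniqueness of geodesics, a tangential contact would propagate up to the junctions, forcing two edges to coincide or one edge to pass through a junction. Hence the limit is embedded.
\end{proof}

The families that we deform are provided by the next lemma. Let $\Sigma\subset M$ be a smooth simple closed curve, bounding the closed discs $D^-$ and $D^+$. Assume that each $D^\pm$ has a neighborhood with a smooth chart in $\C$ in which $D^\pm$ is convex. Let $Q^\pm$ be closed discs in the interior of $D^\pm$ and let $\nu:Q^-\cup Q^+\to\C$ be continuous, with $|\nu|\leq1/2$. For $a\in Q^\pm$, we call $Y(a)$ the union of the three segments of the chart going from $a$ to $\Sigma$ in the directions
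\begin{equation}\label{directions}
e^{2\pi ij/3}+\nu(a)\,,\qquad j=1,2,3\,.
\end{equation}
Observe that if $|\nu(a)|=1/2$, then at least two of these vectors have nonnegative scalar product with $\nu(a)$, because an open arc of $120$ degrees contains at most one cube root of unity.

\begin{lemma}\label{family}
For every neighborhood $U$ of $\Sigma$ there is a family of theta networks $\Theta(p,q)$, with junctions $(p,q)\in Q^-\times Q^+$ and continuous in the $C^\infty$ topology, such that $\Theta(p,q)=Y(p)\cup Y(q)$ outside $U$, every edge meets $\Sigma$ exactly once, and
$$
|\Theta(p,q)|\leq|Y(p)|+|Y(q)|+7|\Sigma|\,.
$$
\end{lemma}

\begin{proof}
Choose coordinates $(s,t)$ near $\Sigma=\{t=0\}$, with $t\leq0$ on $D^-$ and $s\in\R/\Z$ proportional to arclength on $\Sigma$. For a small $\delta>0$, the segments of $Y(p)$ and those of $Y(q)$, slightly prolonged, are graphs $s=s^-_j(t;p)$ and $s=s^+_j(t;q)$ over $[-\delta,\delta]$. We relabel them and choose continuous real lifts with
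$$
s^\pm_1<s^\pm_2<s^\pm_3<s^\pm_1+1\,.
$$
The direction~\eqref{directions} is within $30$ degrees of $e^{2\pi ij/3}$, so the corresponding segment never ends at a point where the outer normal of $D^\pm$ is $-e^{2\pi ij/3}$. Thus each function $s_1^\pm(0;\cdot)$ takes values in an interval of length one, and we can choose the lifts so that these two intervals differ by a translation of at most $1/2$. Then
$$
\sum_{j=1}^3|s^-_j(0;p)-s^+_j(0;q)|\leq\frac32+\frac52+\frac52<7\,.
$$
Join the two tripods by the graphs of $(1-\chi)s_j^-+\chi s_j^+$, where $\chi(t)$ is smooth, nondecreasing, equal to $0$ near $-\delta$ and to $1$ near $\delta$. These graphs are disjoint. As $\delta\to0$, their total length tends uniformly to $|\Sigma|$ times the sum above.
\end{proof}

We now replace the junctions with holes. Fix a point $o\in M$ and a conformal chart $z:M\setminus\{o\}\to\C$, where $g=e^{2u}|dz|^2$. The pair $(p,q)$ will vary in a fixed compact set $P$ of pairs of distinct points of $M\setminus\{o\}$, or in a small neighborhood of it. Near $x\in\{p,q\}$ we use the coordinate $y=e^{u(x)}(z-x)$, in which
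$$
g=e^{2u_x(y)}|dy|^2\,,\qquad u_x(y)=u\bigl(x+e^{-u(x)}y\bigr)-u(x)\,,\qquad u_x(0)=0\,.
$$
Fix smooth functions $\beta$ and $b$ on $[1,+\infty)$ such that $0\leq\beta\leq1$, $b$ is a convex function of $\log r$, and
$$
\beta(r)=0\,,\quad b(r)=\log(3/r)\quad\text{for }r\leq2\,,\qquad\qquad
\beta(r)=1\,,\quad b(r)=0\quad\text{for }r\geq4\,.
$$
For small $\eps>0$, we remove the disc $\{|y|<\eps\}$ around each of $p$ and $q$ and replace $u_x(y)$ with
\begin{equation}\label{hole}
u_x\bigl(\beta(|y|/\eps)\,y\bigr)+b(|y|/\eps)\,.
\end{equation}
This gives a metric $g_{p,q}$ on an annulus. It equals $g$ where $|y|\geq4\eps$ and it is the flat cylindrical metric $9\eps^2|y|^{-2}|dy|^2$ near the boundary, so the double of the annulus is a smooth Riemannian torus. The second term in~\eqref{hole} is subharmonic and the Laplacian of the first one is $O(1/\eps)$. Hence the curvature of $g_{p,q}$ satisfies
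\begin{equation}\label{positivepart}
\int_{\{\eps\leq|y|\leq4\eps\}}\max\{K,0\}\,dA\leq C\eps\,.
\end{equation}

\begin{definition}
An \emph{$\eps$--configuration} $\Gamma$ consists of two points $p,q$, still called junctions, and of three disjoint embedded arcs, still called edges, which join the two boundary circles of the annulus and whose doubles are smooth simple closed curves. We denote by $L(\Gamma)$ their total length and we set $E(\Gamma)=\int_\Gamma k^2\,ds$, where length and geodesic curvature $k$ refer to $g_{p,q}$. Configurations carry the $C^\infty$ topology.
\end{definition}

\begin{remark}\label{drill}
For small $\eps$, a compact family of theta networks gives a continuous family of $\eps$--configurations, with lengths changed by $O(\eps)$. Indeed, near a junction every edge is a graph $\arg y=a_j(|y|)$, with distinct values $a_j(0)$, and it is enough to replace $a_j(r)$ with $a_j(\beta(r/\eps)r)$.
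\end{remark}

Next we move the holes. Fix a small $\sigma>0$, independent of $\eps$, and a cutoff function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. Given a small $v=(v_p,v_q)\in T_pM\times T_qM$, put $x'=\exp_xv_x$ for $x\in\{p,q\}$. Let $\varphi_v$ be the diffeomorphism given near $x$ by
$$
\varphi_v(z)=z+\chi\bigl(|z-x|/\sigma\bigr)\bigl(x'+e^{u(x)-u(x')}(z-x)-z\bigr)
$$
and equal to the identity elsewhere. It carries the coordinate $y$ at $x$ to the one at $x'$, hence it sends a configuration $\Gamma$ to a configuration $\Gamma^v$ with junctions $p',q'$. By~\eqref{hole} and $u_{x'}(0)=0$, the first and second derivatives of $\varphi_v^*g_{p',q'}$ with respect to $v$ are bounded by
\begin{equation}\label{metricder}
C\dist(\cdot,\{p,q\})\,g_{p,q}\,,
\end{equation}
with $C$ independent of $\eps$. So there is a vector $F(\Gamma)=(F_p(\Gamma),F_q(\Gamma))$, the \emph{force}, which depends continuously on $\Gamma$ and satisfies $|F|\leq CL$ and
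\begin{equation}\label{taylor}
\bigl|L(\Gamma^v)-L(\Gamma)+\langle F(\Gamma),v\rangle\bigr|\leq CL(\Gamma)|v|^2\,.
\end{equation}

As $\eps\to0$, an edge may remain caught on a hole. To describe this, we call \emph{chain} a path from $p$ to $q$ made of finitely many geodesic segments, which have their endpoints in $\{p,q\}$ and avoid $p,q$ otherwise. Every end of a segment at $x\in\{p,q\}$ defines a \emph{leg} at $x$, namely the unit tangent vector pointing into the segment. The first and the last leg of a chain are \emph{terminal}. The other ones come in consecutive pairs, which we call \emph{passages}.

\begin{prop}\label{limit}
Let $\Gamma_n$ be $\eps_n$--configurations with junctions in $P$, such that $\eps_n\to0$, $E(\Gamma_n)\to0$ and $L(\Gamma_n)\leq\Lambda$. Along a subsequence, the junctions converge to points $p,q$ and the edges converge to three chains of total length at most $\Lambda$, uniformly and in $C^1$ away from $p,q$. Moreover, for $x\in\{p,q\}$,
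\begin{itemize}
\item[(i)] $F_x(\Gamma_n)$ converges to the sum $F_x$ of all the legs at $x$;
\item[(ii)] the two legs of every passage at $x$ bound a closed sector of angle at most $\pi$ which contains the three terminal legs at $x$;
\item[(iii)] if the terminal legs at $x$ lie in a closed half--plane and $T$ is the middle one, then $\langle F_x,T\rangle\geq1$.
\end{itemize}
If at neither junction the terminal legs lie in a closed half--plane, in particular if $|F_p|<1$ and $|F_q|<1$, then the limit is a geodesic theta network with all angles smaller than $\pi$.
\end{prop}

\begin{proof}
Parametrized by arclength, the edges are uniformly Lipschitz maps into $(M,g)$, so we may assume that they converge uniformly. On every interval where a limit avoids $p$ and $q$, the condition $E(\Gamma_n)\to0$ gives local $C^1$ convergence to a unit speed geodesic. Each maximal such interval has length at least $\min\{\inj(M),\dist(p,q)\}$, so there are finitely many, and between them the limit rests at $p$ or at $q$. This gives the chains.

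By definition, $-\langle F(\Gamma_n),v\rangle$ is one half of the integral over $\Gamma_n$ of the derivative of the metric in the direction $v$, evaluated on the unit tangent. By~\eqref{metricder}, small neighborhoods of $p$ and $q$ contribute little, uniformly in $n$. Hence this quantity converges to the first variation of the length of the chains along a vector field equal to $v_p$ at $p$ and to $v_q$ at $q$. This is~(i).

To prove~(ii), take a geodesic disc $B$ of radius $\delta$ around $x$, so small that the chains meet it only along the radii given by their legs. For large $n$, the set $\Gamma_n\cap B$ consists of three arcs from the hole to $\partial B$ and of one arc for every passage, with both ends on $\partial B$. The latter cuts off from $B$ a disc which does not contain the hole, hence does not meet the former three arcs. The two corners of this disc tend to right angles. Moreover $\int_{\Gamma_n}|k|\,ds\leq(\Lambda E(\Gamma_n))^{1/2}\to0$, and by~\eqref{positivepart} the total curvature of the disc is at most $C\delta^2+o(1)$. By the Gauss--Bonnet formula, in the limit its side on $\partial B$ has angular measure at least $\pi-C\delta^2$. The complementary arc of $\partial B$ contains the terminal directions, and letting $\delta\to0$ we get~(ii).

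If two unit vectors $U,U'$ bound a sector of angle at most $\pi$ containing the unit vector $T$, then $\langle U+U',T\rangle\geq0$. This applies to the two outer terminal legs and, by~(ii), to every passage, which gives~(iii).

Under the last assumption there are no passages, by~(ii), and at each junction the terminal legs are distinct and bound three sectors of angle smaller than $\pi$. Embeddedness follows as in the second part of the proof of Lemma~\ref{closed}.
\end{proof}

We need the following facts about the curve shortening flow on a closed Riemannian surface.

\begin{theorem}[Grayson~\cite{Gr}, Angenent~\cite{An1}]\label{csf}
The flow of a smooth noncontractible simple closed curve exists for all times and consists of simple curves. Disjoint curves stay disjoint. The number of intersection points of two distinct solutions does not increase.
\end{theorem}

We apply the flow to the doubles of the edges of a configuration, keeping the junctions fixed. By uniqueness, the three curves remain symmetric under the reflection of the torus, so their halves still form a configuration, and $dL/dt=-E$. The maps $\varphi_v$ identify nearby tori smoothly. Hence, by the continuous dependence of solutions of parabolic equations on data and coefficients, this flow is continuous on the space of $\eps$--configurations.

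Suppose now that to each configuration under consideration we assign continuously a vector $V\in T_pM\times T_qM$ with
\begin{equation}\label{descent}
\langle F,V\rangle\geq|V|^2\,.
\end{equation}
Given $\theta>0$, a \emph{step} consists in letting a configuration flow for unit time and then replacing the result $\Gamma$ with $\Gamma^{\theta V(\Gamma)}$. We refer to this second operation as the \emph{move}. A step is the end of an obvious homotopy starting from the identity.

\begin{lemma}\label{step}
Fix $\eps$, $\Lambda$ and $E_0,\mu\in(0,1)$, and consider $\eps$--configurations with junctions in $P$ and $L\leq\Lambda$. If $\theta$ is small enough, the move decreases $L$ by at least $\frac\theta2\langle F,V\rangle$. For such $\theta$ there is $\eta>0$ such that a step decreases $L$ by at least $\eta$ whenever, at the end of the flow, $E\geq E_0$ or $|V|\geq\mu$.
\end{lemma}

\begin{proof}
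The first assertion follows from~\eqref{taylor} and~\eqref{descent}, and it settles the case $|V|\geq\mu$. Along the flow, each of the three closed curves satisfies the standard identity
$$
\frac{d}{dt}\int k^2\,ds=-2\int k_s^2\,ds+\int k^4\,ds+2\int Kk^2\,ds\,.
$$
As $\eps$ is fixed, $K$ is bounded and the noncontractible curves have length bounded from below, so $\|k\|_\infty^2\leq C\|k\|_2^2+2\|k\|_2\|k_s\|_2$. It follows that $dE/dt\leq C(E+E^3)$. If $E\geq E_0$ at time one, then $E\geq e^{-2C}E_0$ on all of $[0,1]$, and the flow decreases $L$ by at least this amount.
\end{proof}

\section{Proof of Theorem~\ref{convex}}

Let $M\subset\R^3$ be a smooth closed convex surface with $K>0$. Choose $N,S\in M$ at maximal Euclidean distance $\ell$, and set $e=(S-N)/\ell$ and $h(x)=\langle x-N,e\rangle$, so that $0\leq h\leq\ell$ on $M$. We denote by $w$ the perimeter of the orthogonal projection of $M$ on the plane $e^\perp$ and we let
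$$
\rho=\rho(p,q)=h(p)+\ell-h(q)\,.
$$

\begin{theorem}\label{extrinsic}
If $\ell\geq10^6w$, then $M$ contains a stationary theta network of length at most $3\ell+20w$ whose junctions satisfy $\rho\leq68w$.
\end{theorem}

We assume $\ell\geq10^6w$ and begin with two elementary estimates. A plane section of $M$ projects on $e^\perp$ to a convex curve, possibly a doubly covered segment, of length at most $w$. Hence every arc $\gamma$ of a plane section satisfies
\begin{equation}\label{section}
|\gamma|\leq\int_\gamma|dh|+w\,.
\end{equation}
Moreover, every $x\in M$ is within distance $w/2$ of the line $NS$. If $n$ is the outer unit normal at $x$, the inequalities $\langle n,N-x\rangle\leq0$ and $\langle n,S-x\rangle\leq0$ then give
\begin{equation}\label{normal}
|\langle n,e\rangle|\leq\frac{w}{2\min\{h(x),\ell-h(x)\}}\,.
\end{equation}

Let $Q=Q^-\times Q^+$, where $Q^-=\{h\leq35w\}$ and $Q^+=\{h\geq\ell-35w\}$.

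\begin{lemma}\label{upper}
There is a continuous family of theta networks $\Theta(p,q)$, with junctions $(p,q)\in Q$, such that $|\Theta(p,q)|\leq3\ell+15w-\rho(p,q)$.
\end{lemma}

\begin{proof}
Take $\Sigma=\{h=\ell/2\}$, so that $|\Sigma|\leq w$. The central projection from $S$ is a diffeomorphism of $M\setminus\{S\}$ onto the plane $\{h=0\}$. In this chart, segments are arcs of plane sections of $M$. Each cap $\{h\leq t\}$, with $0<t<\ell$, is a smooth convex domain, being the projection of the section of the convex body at height $t$. In particular, along a line of the chart $h$ first decreases and then increases.

Let $\nu(p)$ be the outer unit normal, in the chart, of the cap $\{h\leq h(p)\}$ at $p$, multiplied by $\min\{1/2,2h(p)/w\}$, and let $\nu(N)=0$. By~\eqref{section}, every segment of $Y(p)$ has length at most $\ell/2+h(p)+w$. If $h(p)\geq w/4$, then by the observation following~\eqref{directions} the function $h$ is nondecreasing along two of them, which therefore have length at most $\ell/2-h(p)+w$. In all cases
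$$
|Y(p)|\leq\frac{3\ell}{2}-h(p)+4w\,.
$$
We argue symmetrically for $q$, projecting from $N$, and apply Lemma~\ref{family}.
\end{proof}

The next lemma is the key point: an almost balanced network of this length has its junctions very close to the two ends.

\begin{lemma}\label{shell}
If a geodesic theta network has length at most $3\ell+20w$, and $\rho\leq500w$, $|F_p|\leq1/2$, $|F_q|\leq1/2$, then $\rho\leq68w$.
\end{lemma}

\begin{proof}
Every edge has length at least $2\ell/3-\rho$ outside the slab $\{\ell/3<h<2\ell/3\}$, so the length of the network inside it is at most $\ell+1520w$. By the coarea formula, there is a regular value $t\in(\ell/3,2\ell/3)$ of $h$ on the network such that
$$
\sum_{h=t}\frac1{|h'|}\leq3+\frac{4560w}{\ell}<1.005+2\,,
$$
where $h'$ is the derivative with respect to arclength. Thus every edge crosses the curve $\{h=t\}$ exactly once, with $|h'|\geq1/1.005$. At the crossing, the edge makes an angle at most $0.1$ with $e$, so its angles with $\{h=t\}$ differ from $\pi/2$ by at most $0.1$.

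The geodesic curvature of $\{h=t\}$ is, up to sign, its curvature as a plane curve times $\langle n,e\rangle$. By~\eqref{normal}, its total absolute geodesic curvature is at most $3\pi w/\ell<0.01$.

The network divides the cap $\{h\leq t\}$ into three triangles with a vertex at $p$. If $\alpha$ is the angle of one of them at $p$, then $2\cos(\alpha/2)\leq1+|F_p|\leq3/2$, hence $\alpha>1.44$. By the Gauss--Bonnet formula, each triangle has total curvature larger than $1.44-0.21>\pi/3$. On the other hand, on $\{6w\leq h\leq t\}$ we have $|\langle n,e\rangle|\leq1/12$, so the Gauss image of this band has area at most $\pi/3$. Therefore the connected set $\{h<6w\}$ meets the interiors of all three triangles, and consequently it meets at least two edges.

The parts of these two edges in $\{h\leq t\}$ have length at least $(h(p)-6w)+(t-6w)$ each, and the part of the third one has length at least $t-h(p)$. The sum is $3t+h(p)-24w$. Adding the analogous estimate for $\{h\geq t\}$, we obtain
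$$
3\ell+\rho-48w\leq3\ell+20w\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extrinsic}]
Suppose that there is no such network. Choose $o\in\{h=\ell/2\}$ and $P=\{\rho\leq500w\}$. There are $E_0,\mu\in(0,1)$ such that, for all small $\eps$, every $\eps$--configuration with junctions in $P$, $L\leq3\ell+20w$ and $E\leq E_0$ satisfies
\begin{equation}\label{forcebound}
|F|\geq\mu\,,\qquad\text{and}\qquad|F|\geq1/2\quad\text{if }\rho\geq69w\,.
\end{equation}
Otherwise Proposition~\ref{limit} would give a geodesic theta network as in Lemma~\ref{shell}, which either has $\rho\geq69w$ or is stationary. The first case contradicts that lemma. In the second one the lemma gives $\rho\leq68w$, against our assumption.

We fix $\eps$ so small that, in addition, every configuration with junctions $N,S$ has $L>3\ell-w$, and Lemma~\ref{upper} and Remark~\ref{drill} give a family of configurations, parametrized by their junctions in $Q$, with $L\leq3\ell+20w-\rho$.

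Let $V=\zeta F$, where $\zeta\in[0,1]$ is a continuous function of $L$, $\rho$ and $|F|$ such that
\begin{align*}
\zeta=0\quad&\text{on}\quad\{L\leq3\ell-2w\}\cup\{\rho\geq70w,\ |F|\leq1/4\}\,,\\
\zeta=1\quad&\text{on}\quad\{L\geq3\ell-w\}\cap\bigl(\{\rho\leq69w\}\cup\{|F|\geq1/2\}\bigr)\,.
\end{align*}
We take $\theta$ as in Lemma~\ref{step} and so small that a move changes $\rho$ by at most $w$. Then we apply steps repeatedly to the whole family.

The junctions remain in $P$. Indeed, initially $\rho\leq70w$. A nontrivial move by a vector $v$, starting from $\rho\geq70w$, increases $\rho$ by at most $\sqrt2\,|v|$ and decreases $L$ by at least $|F||v|/2\geq|v|/8$. So the increase of $\rho$ is at most $12$ times the loss of length. A configuration is moved only if it has so far lost less than $22w$. Hence we always have
$$
\rho\leq70w+w+12\cdot22w+w<500w\,.
$$

By~\eqref{forcebound} and Lemma~\ref{step}, every step which ends with $L\geq3\ell-w$ has decreased $L$ by at least $\eta$. After finitely many steps, all the members of the family therefore have $L<3\ell-w$. The members with parameter in $\partial Q$ have $L\leq3\ell-15w$ from the start, so their junctions never move. The final positions of the junctions thus define a continuous map from $Q$ to $\{h<\ell/2\}\times\{h>\ell/2\}\cong\R^4$ which is the identity on $\partial Q$. By degree theory it takes the value $(N,S)$. The corresponding configuration has $L>3\ell-w$, a contradiction.
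\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
Assume first that $K>0$ and $\diam(M)^2\geq6\cdot10^7\Area(M)$. By the solution of Weyl's problem~\cite{Ni}, $M$ is isometric to a smooth convex surface in $\R^3$. Any two points lie on a plane section and $w\leq\pi\ell$, so~\eqref{section} gives $\diam(M)\leq\ell+w/2\leq3\ell$. Some point of $M$ has distance at least $w/2\pi$ from the line $NS$. The area of $M$ is at least twice that of the triangle spanned by this point, $N$ and $S$, hence $\Area(M)\geq\ell w/2\pi$. It follows that
$$
\frac{\ell}{w}\geq\frac{\diam(M)^2}{18\pi\Area(M)}\geq10^6\,.
$$
Theorem~\ref{extrinsic} gives a stationary theta network of length at most $4\diam(M)$, whose junctions have distance at least $\ell/2\geq\diam(M)/6$.

If only $K\geq0$, solve $\Delta f=K-\overline K$, where $\overline K>0$ is the mean value of $K$. For $0<a<1$ the metric $e^{2af}g$ has curvature $e^{-2af}((1-a)K+a\overline K)>0$, and for small $a$ the first part applies to it. We let $a\to0$ and use Lemma~\ref{closed}.
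\end{proof}

\section{Proof of Theorem~\ref{neck}}

We rescale so that $c$ has length one. In Fermi coordinates $(s,t)\in\R/\Z\times[-10,10]$ the metric is $G^2ds^2+dt^2$, where $G_{tt}=-KG$, $G(s,0)=1$ and $G_t(s,0)=0$. Hence $|G-1|\leq\kappa t^2$ and $|G_t|\leq2\kappa|t|$ if $\kappa$ is small. In this section $C$ denotes absolute constants.

In order to have barriers on both sides of $c$, we first flatten a thin strip. For small $\tau>0$, let $g_\tau$ be obtained by replacing $G$ with $G^\tau=1+\chi(t/\tau)(G-1)$, where $\chi$ is a fixed cutoff function which vanishes on $[-8,8]$ and equals $1$ outside $[-16,16]$. Then $g_\tau\to g$ in $C^1$ as $\tau\to0$, and $|G^\tau_t|\leq C\kappa|t|$. If $\phi$ is the angle between a unit speed geodesic of $g_\tau$ and $\partial_s$, then
\begin{equation}\label{ode}
s'=\frac{\cos\phi}{G^\tau}\,,\qquad t'=\sin\phi\,,\qquad|\phi'|\leq\frac{|G^\tau_t|}{G^\tau}\leq C\kappa|t|\,,
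\end{equation}
and $\phi'=0$ in the flat strip $\{|t|\leq8\tau\}$. The relations~\eqref{ode} also hold for $g$.

\begin{lemma}\label{wide}
If $\kappa$ is small enough, the following situation is impossible for $g_\tau$. A disc $R$ is bounded by a simple closed curve made of two geodesics, with interior angles $\alpha\in[2\pi/3,\pi)$ at a point $x$ and $\alpha'\in[\pi/2,\pi)$ at a point $x'$. Moreover, $|t(x)|\leq4\tau$, and $t'$ has the same strict sign along the two sides as they leave $x$.
\end{lemma}

\begin{proof}
We may assume that this sign is positive. We follow $\partial R$ from $x$ in the two directions, obtaining paths $\gamma_1,\gamma_2$ with angle functions $\phi_1,\phi_2$. Initially $0<\phi_1<\phi_2<\pi$ and $\phi_2-\phi_1=\alpha$, so $R$ lies on the left of $\gamma_1$ and on the right of $\gamma_2$. We continue the paths to a common height, as long as they are graphs $s=f_i(t)$, their lengths satisfy $\ell_1+\ell_2\leq5$, and they do not meet again. Here $f_1,f_2$ are real lifts with the same initial value. At most one of the paths goes through $x'$, where either $\phi_1$ increases or $\phi_2$ decreases by $\pi-\alpha'$.

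Outside the flat strip we have $|t|\leq2(t-t(x))$. Along $\gamma_1$, the difference $t-t(x)$ is at most $5$ times the maximum of $\phi_1$ so far. By~\eqref{ode}, the variation of $\phi_1$ away from $x'$ is then at most $C\kappa$ times this maximum. Therefore, for small $\kappa$, the angle $\phi_1$ never falls below one half of its initial value. The same is true of $\pi-\phi_2$, and
$$
\phi_2-\phi_1\geq\alpha-(\pi-\alpha')-C\kappa\geq\pi/7\,.
$$
In particular, the two paths cannot cease to be graphs. From the identity
$$
\cot\phi_1-\cot\phi_2=\frac{\sin\frac{\phi_2-\phi_1}2}{\sin\frac{\phi_1+\phi_2}2}\Bigl(\frac1{\sin\phi_1}+\frac1{\sin\phi_2}\Bigr)
$$
and from $\sin(\pi/14)>0.22$ and $|G^\tau-1|\leq C\kappa$, we get $f_1-f_2\geq0.21\,(\ell_1+\ell_2)$. So $f_1-f_2$ reaches the value $1$ while $\ell_1+\ell_2<5$, and at this height the paths meet.

Since $\partial R$ is simple, the two arcs now make up all of it. They arrive at the meeting point with angles $0<\phi_1<\phi_2<\pi$, and $R$ is on the left of $\gamma_1$. The interior angle of $R$ there is thus $2\pi-(\phi_2-\phi_1)>\pi$, which is impossible.
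\end{proof}

\begin{prop}\label{flat}
There is $\Lambda>0$, depending on $(M,g)$ and $c$, such that for all small $\tau$ the metric $g_\tau$ has a stationary theta network of length at most $\Lambda$ with junctions on opposite sides of $c$.
\end{prop}

\begin{proof}
Let $D^\pm$ be the discs bounded by $c$. We call \emph{depth} of a point its distance from $c$. In each disc, the circle of depth $8\tau$ is a closed geodesic, which we call the \emph{barrier}.

\smallskip\noindent\emph{Step 1: the family.}
Identify $D^\pm$ with the unit disc, independently of $\tau$, in such a way that the depth is $1-|z|$ near the boundary. We apply Lemma~\ref{family} with $\Sigma=c$, $U=\{|t|<\tau\}$, $Q^\pm=\{|z|\leq1-3\tau\}$ and $\nu(a)=a/\max\{1,2|a|\}$. The lengths of the resulting networks are at most $\Lambda-1$, for some $\Lambda$ independent of $\tau$. Fix $\tau$ and suppose that the conclusion is false.

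Choose $o\in c$, let $P$ be the set of pairs in $D^-\times D^+$ with both depths at least $\tau$, and take $\sigma$ so small that moves are supported within distance $\tau/2$ of the junctions. Let $\mathcal C$ be the set of $\eps$--configurations with junctions in $P$ and $L\leq\Lambda$, each of whose edges meets $c$ exactly once. We say that a junction of depth at most $5\tau$ is \emph{loose} if at least two edges are disjoint from the barrier on its side. Let $\mathcal X\subset\mathcal C$ be the set of configurations with a loose junction of depth at most $3\tau$. By Theorem~\ref{csf}, the flow preserves $\mathcal C$ and $\mathcal X$.

For small $\eps$, Remark~\ref{drill} turns our networks into a family in $\mathcal C$ parametrized by $Q=Q^-\times Q^+$. If $a\in\partial Q^\pm$, then $|z|$ is nondecreasing along two of the segments of $Y(a)$. So the members with parameter in $\partial Q$ belong to $\mathcal X$.

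\smallskip\noindent\emph{Step 2: the side of the majority.}
Consider a limit, as in Proposition~\ref{limit}, of configurations in $\mathcal C$, and let $x$ be a junction of depth at most $5\tau$. No terminal leg $T$ at $x$ is parallel to $\partial_s$. Otherwise its chain would run along a circle of constant depth and return to $x$ with leg $-T$. By Proposition~\ref{limit}(ii) it would leave again with leg $T$, and so on forever.

If $T$ points away from $c$, its chain crosses the barrier transversally. If $T$ points toward $c$, the chain goes straight to $c$ and crosses it. The approximating edges never return to the side of $x$, so they avoid its barrier.

Consequently, if $\eps$ and $E_1>0$ are small, the following holds on $\mathcal G=\mathcal C\cap\{E\leq E_1\}$: whenever a junction has depth at most $5\tau$, every edge either avoids the barrier on that side or goes strictly beyond it. Both conditions are open, so looseness is locally constant among such configurations. At a junction $x$ of depth at most $5\tau$, let $m_x=\pm\partial_t$ be the unit vector pointing toward $c$ if $x$ is loose, and away from $c$ otherwise. In a limit as above, at least two terminal legs $T$ at $x$ satisfy $\langle T,m_x\rangle>0$.

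\smallskip\noindent\emph{Step 3: the direction of descent.}
Let $\xi_x$ equal $1$ when the depth of $x$ is at most $4\tau$, equal $0$ when it is at least $5\tau$, and be affine in between. On $\mathcal G$ we define $W=(W_p,W_q)$ by
$$
W_x=F_x+\xi_x\max\{-\langle F_x,m_x\rangle,0\}\,m_x\,.
$$
This field is continuous, it satisfies $\langle F,W\rangle\geq|W|^2$, and $\langle W_x,m_x\rangle\geq0$ when $x$ has depth at most $4\tau$. We claim that, for some $\mu>0$ and all small $\eps$ and $E_1$, we have $|W|\geq\mu$ on $\mathcal G$.

If not, we obtain a limit in which $F_x=0$ at every junction of depth larger than $4\tau$, while $F_x=-a_xm_x$, with $a_x\geq0$, at every junction of depth at most $4\tau$. The terminal legs at $x$ cannot lie in a closed half--plane. In the first case this follows directly from Proposition~\ref{limit}(iii). In the second case, by Step~2 the middle leg $T$ would satisfy $\langle T,m_x\rangle>0$, hence $\langle F_x,T\rangle\leq0$, again contradicting~(iii). So the limit is a geodesic theta network with all angles smaller than $\pi$.

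Consider a junction $x$ of depth at most $4\tau$, with legs $T_1,T_2,T_3$, the first two having positive product with $m_x$. From $T_1+T_2+a_xm_x=-T_3$ we get $|T_1+T_2|\leq1$, so the angle between $T_1$ and $T_2$ is at least $2\pi/3$. Moreover,
$$
\langle T_i,T_3\rangle=-1-\langle T_1,T_2\rangle-a_x\langle T_i,m_x\rangle\leq0\qquad\text{for }i=1,2\,.
$$
Thus all the angles of the network, at both junctions, are at least $\pi/2$, and the region between $T_1$ and $T_2$ contradicts Lemma~\ref{wide}. Hence both junctions have depth larger than $4\tau$ and the limit is stationary, against our assumption. This proves the claim.

\smallskip\noindent\emph{Step 4: conclusion.}
Fix such $\eps$ and $E_1$. Let $\zeta_0(E)\in[0,1]$ be continuous, equal to $1$ for $E\leq E_1/2$ and to $0$ for $E\geq E_1$. Let $\zeta_x=1$ unless $x$ is a loose junction of depth at most $3\tau$. In that case, let $\zeta_x$ vanish up to depth $2\tau$ and increase affinely to $1$ at depth $3\tau$. The field $V=\zeta_0\zeta_p\zeta_qW$, extended by zero outside $\mathcal G$, is continuous on $\mathcal C$ and satisfies~\eqref{descent}. We take $\theta$ as in Lemma~\ref{step} and so small that a move displaces the junctions by less than $\tau/2$.

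Moves do not affect the intersections with $c$, nor those with the barrier of a junction of depth at most $5\tau$. The strip being flat, a junction of depth at most $4\tau$ does not move away from $c$ if it is loose, and does not move toward $c$ otherwise. A loose junction of depth at most $2\tau$ does not move at all. It follows that $\mathcal C$ and $\mathcal X$ are preserved during every step.

By Step~3 and Lemma~\ref{step}, a step which ends outside $\mathcal X$ decreases $L$ by a fixed positive amount. So, after finitely many steps, the whole family lies in $\mathcal X$. The positions of the junctions give a homotopy of maps $Q\to D^-\times D^+\subset\C^2$, starting from the inclusion. Configurations in $\mathcal X$ do not have junctions $(0,0)$. Hence the image of $\partial Q$ never contains the origin, and the final map omits the origin altogether. This contradicts the homotopy invariance of the degree.
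\end{proof}

\begin{proof}[Proof of Theorem~\ref{neck}]
We let $\tau\to0$ in Proposition~\ref{flat}. By Lemma~\ref{closed}, it is enough to exclude that, along a subsequence, both junctions converge to the same point $x$, which necessarily lies on $c$. In that case we may assume that the edges converge to geodesic loops of $g$ based at $x$, possibly constant.

Two edges cannot both shrink to $x$, since short geodesics with the same endpoints start in almost the same direction. If no edge shrinks, a small disc around $x$ contains two disjoint tripods reaching its boundary, with angles of $120$ degrees and almost the same center. One would lie in a single sector of the other, which is impossible.

So exactly one edge shrinks, and the four ends of the other two converge to the four halves of two unit speed geodesics $\gamma,\widetilde\gamma$ crossing at $\gamma(0)=\widetilde\gamma(0)=x$ at an angle of $60$ degrees. The four sectors between them have angles smaller than $\pi$. As in Lemma~\ref{closed}, the two limit loops therefore do not pass through $x$ again, are simple, and meet only at $x$. By the Jordan curve theorem each loop joins two adjacent halves, so its direction changes by at least $60$ degrees between its start and its end. By~\eqref{ode}, for small $\kappa$ both loops are then longer than $4$. Consequently, the equation $\gamma(a)=\widetilde\gamma(\widetilde a)$ has only the trivial solution in $[-2,2]^2$.

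However, if $T,\widetilde T$ are unit vectors in $\R^2$ at an angle of $60$ degrees, the equation $aT-\widetilde a\widetilde T=(1,0)$ has a solution with $|a|,|\widetilde a|\leq2/\sqrt3$. This is a second, transversal, intersection of the corresponding lines in the flat cylinder. By~\eqref{ode} it persists for $\gamma$ and $\widetilde\gamma$ when $\kappa$ is small, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corinj}]
Let $M_n$ be spheres with $|K|\leq1$ and $\inj(M_n)\to0$. By Klingenberg's lemma (see~\cite{Pe}), for large $n$ there is a closed geodesic $c_n$ of length $2\inj(M_n)$. It is simple, as no geodesic loop is shorter. We rescale so that $|c_n|=1$, hence $\inj(M_n)=1/2$ and $K\to0$ uniformly.

By the Cheeger--Gromov compactness theorem (see~\cite{Pe}), with base points on $c_n$, a subsequence converges in the pointed $C^{1,\alpha}$ topology to a complete orientable flat surface. The limit has injectivity radius at least $1/2$ and contains a closed geodesic of length one. It is not compact, since the $M_n$ are spheres, so it is the cylinder of circumference one.

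The normal exponential maps of $c_n$ are local diffeomorphisms on $\{|t|\leq11\}$ and converge uniformly to an embedding. If they were not injective on $\{|t|\leq10\}$, two points with the same image would be arbitrarily close, and we would find geodesic loops shorter than one. Hence Theorem~\ref{neck} applies along the subsequence, for large $n$. As the sequence $M_n$ was arbitrary, the corollary follows.
\end{proof}

\begin{remark}
We made no attempt to optimize the constants. The deformation of Section~2 is available for every metric, and collapsing is used only to keep the two junctions apart. We do not know how to do this in general. For convex surfaces of diameter one, the question of Hass and Morgan is now reduced to those of area larger than $10^{-8}$.
\end{remark}

\end{document}
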